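\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}

\title{An elementary proof of the strict connected sum inequality for the
Willmore functional with prescribed isoperimetric ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

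\begin{document}
\maketitle

\begin{abstract}
Mondino and Scharrer showed that the strict Bauer--Kuwert inequality for the
Willmore energy of a connected sum can be achieved while keeping the
isoperimetric ratio of one summand. We give a short, self-contained proof of
their theorem. The two surfaces are joined by adding their height functions,
each multiplied by a cut-off. One application of Green's formula shows that this
saves energy. It also increases the isoperimetric ratio, which a sphere
inversion then brings back to the prescribed value. Neither biharmonic
interpolation nor the Bauer--Kuwert inequality is used.
\end{abstract}

\section{Introduction}

In this paper, closed surfaces are connected and oriented, and immersions are
smooth. For an immersion $f:\Sigma\to\R^3$ of a closed surface, with unit normal
$n$, area measure $\mu$ and mean curvature $H=\kappa_1+\kappa_2$, the Willmore
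energy, the area and the volume are
\[
  \W(f)=\frac14\int_\Sigma H^2\dd\mu,\qquad \area(f)=\mu(\Sigma),\qquad
  \vol(f)=\frac13\int_\Sigma f\cdot n\dd\mu .
\]
The isoperimetric ratio is
\[
  \iso(f)=\frac{\area(f)}{|\vol(f)|^{2/3}},
\]
where it is understood that $\vol(f)\neq0$. It is invariant under similarities,
and on round spheres it takes the value $\sigma_0=\sqrt[3]{36\pi}$. The
following problem originates in the Canham--Helfrich model of cell membranes.

\begin{problem}[Isoperimetric constrained Willmore problem]\label{prob}
Given an integer $g\ge0$ and $\sigma>\sigma_0$, find an immersion that attains
\[
  \beta_g(\sigma)=\inf\{\W(f): f\text{ immerses a closed surface of genus }g,\
  \iso(f)=\sigma\}.
\]
\end{problem}

We first recall how connected sums enter the unconstrained problem, whose
infimum in genus $g$ we call $\boldsymbol\beta_g$. The existence theory of
\textsc{Simon}~\cite{Sim} requires the bound $\boldsymbol\beta_g<8\pi$, proved
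by \textsc{Kusner}~\cite{Kus89}, and a strict inequality which keeps a
minimising sequence from splitting into surfaces of lower genus. Developing an
idea of \textsc{Kusner}~\cite{Kus96}, \textsc{Bauer--Kuwert}~\cite{BK} obtained
the latter from a connected sum satisfying \eqref{eq:strict} below. They invert
one surface at a nonumbilic point and insert a small copy of the result at a
nonumbilic point of the other. The two pieces are joined by the solution of a
biharmonic boundary value problem on an annulus, and the saving is found by
expanding the energy of this solution.

For Problem~\ref{prob}, \textsc{Schygulla}~\cite{Schy} showed that
$\beta_0(\sigma)$ is less than $8\pi$ and is attained by an embedding. For
$g\ge1$, \textsc{Keller--Mondino--Rivi\`ere}
\cite[Theorem~1.2, Corollary~1.3]{KMR} found a smoothly embedded minimiser
whenever
\begin{equation}\label{eq:KMR}
  \beta_g(\sigma)<\min\{8\pi,\ \boldsymbol\beta_g+\beta_0(\sigma)-4\pi\}.
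\end{equation}
(Their statement contains a third threshold, which exceeds $8\pi$ by the bound
$\boldsymbol\beta_g\ge2\pi^2$ of \textsc{Marques--Neves}~\cite{MN}.) The second
threshold in \eqref{eq:KMR} was removed by \textsc{Mondino--Scharrer} by means
of the following theorem, of which we give a new proof.

\begin{theorem}[{\cite[Theorem~1.4]{MS}}]\label{thm:main}
Let $f_1:\Sigma_1\to\R^3$ be an embedding and $f_2:\Sigma_2\to\R^3$ an immersion
of closed surfaces, neither of them a round sphere. Then there is an immersion
$f:\Sigma_1\#\Sigma_2\to\R^3$ with $\iso(f)=\iso(f_2)$ and
\begin{equation}\label{eq:strict}
  \W(f)<\W(f_1)+\W(f_2)-4\pi .
\end{equation}
If $f_2$ is an embedding, then so is $f$.
\end{theorem}

The proof in \cite{MS} takes the energy expansion of \cite{BK} as its input. It
bounds the error in the isoperimetric ratio, cancels it by a variation of $f_2$
whose cost has to be weighed against the saving, smooths the resulting $C^{1,1}$
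surface, and corrects the ratio a second time. The biharmonic construction also
underlies the later work of \textsc{Scharrer--West}~\cite{SW} on a total mean
curvature constraint. We replace all of these steps by two observations.
\begin{enumerate}
\item There is no need to interpolate between the two height functions. If they
are \emph{added} on a long annulus, the mixed term in the linearised energy is a
negative constant, whereas the cut-offs at the two ends cost arbitrarily little
(Lemma~\ref{lem:linear}). The resulting surface is smooth from the start.
\item The error in the isoperimetric ratio has a \emph{sign}. The end of the
inverted surface has infinite area excess over the plane, so the ratio goes up
(Lemma~\ref{lem:iso}). A ratio that is too large can be lowered by sphere
inversions, which cost no energy (Lemma~\ref{lem:lower}).
\end{enumerate}

Several ingredients are borrowed. The inversion at a nonumbilic point and the
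alignment of the two surfaces are those of \cite{Kus96,BK}, and
Lemma~\ref{lem:end} is from \cite{BK}. Extracting an interaction term from a
cut-off superposition is a familiar device in conformally invariant problems;
see for instance \textsc{Taubes}~\cite{Tau}. For embedded surfaces, inversions
are used to lower the isoperimetric ratio in \cite[Remark~1.5]{KMR}, in the
introduction of \cite{MS}, and by \textsc{Kusner--McGrath}~\cite{KM}. We prove
what we need of all this. Beyond textbook material, the proof of
Theorem~\ref{thm:main} uses only the classical fact that
$(\frac14H^2-K)\dd\mu$, where $K$ is the Gauss curvature, is pointwise invariant
under the inversions
\[
  I_a(x)=\frac{x-a}{|x-a|^2}.
\]
By Gauss--Bonnet, this gives $\W(I_a\circ f)=\W(f)$ for $a\notin f(\Sigma)$.

As in \cite{MS}, one can apply the theorem to a free minimiser $f_1$ of genus
$g\ge1$, which is embedded by the inequality of \textsc{Li--Yau}~\cite{LY}, and
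to Schygulla's minimiser $f_2$ with ratio $\sigma$. Together with
\eqref{eq:KMR}, this yields the existence result of \cite{MS}.

\begin{corollary}
Let $g\ge1$ and $\sigma>\sigma_0$. Then
$\beta_g(\sigma)<\boldsymbol\beta_g+\beta_0(\sigma)-4\pi$. Consequently,
Problem~\ref{prob} has a smoothly embedded solution if $\beta_g(\sigma)<8\pi$.
\end{corollary}

The bound $\beta_g(\sigma)<8\pi$ has since been established for all $\sigma$, by
\textsc{Scharrer}~\cite{Scha} for $g=1$ and by
\textsc{Kusner--McGrath}~\cite{KM} for every $g$.

\begin{remark}
The correcting variation in \cite[Lemma~2.1]{MS} is obtained from Alexandrov's
theorem, which does not hold for general immersions. If $f_2$ has constant mean
curvature, as do the tori of \textsc{Wente}~\cite{Wen}, then it is a critical
point of $\iso$ and no such variation exists. This does not affect the
corollary, where $f_2$ is embedded. The proof below covers these immersions as
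well.
\end{remark}

\section{A family of sphere inversions}\label{sec:inversions}

In this section we show that, in Theorem~\ref{thm:main}, it is enough to achieve
$\iso(f)>\iso(f_2)$. Both lemmas are well known for embeddings; we give proofs
that apply to immersions.

Recall that the winding number $N$ of a closed immersed surface
$f:\Sigma\to\R^3$ is an integer valued, integrable function on $\R^3$ with
compact support, such that
\begin{equation}\label{eq:winding}
  \int_{\R^3}N\Div X\dd x=\int_\Sigma (X\circ f)\cdot n\dd\mu
\end{equation}
for all smooth vector fields $X$. The choices $X=x/3$ and $X=x_3e_3$ give
\begin{equation}\label{eq:volume}
  \vol(f)=\int_{\R^3}N\dd x=\int_\Sigma (f\cdot e_3)(n\cdot e_3)\dd\mu .
\end{equation}

\begin{lemma}[Isoperimetric inequality]\label{lem:isop}
If the closed immersed surface $f:\Sigma\to\R^3$ is not a round sphere, then
$\iso(f)>\sigma_0$.
\end{lemma}

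\begin{proof}
By \eqref{eq:winding}, $|\D N|\le f_\#\mu$ as measures. Let $E_k=\{N\ge k\}$ and
$E_{-k}=\{N\le-k\}$ for integers $k\ge1$. The coarea formula and the
isoperimetric inequality $P(E)\ge\sigma_0|E|^{2/3}$, whose only extremals are
balls \cite[Theorem~14.1]{Mag}, give
\[
  \area(f)\ge|\D N|(\R^3)=\sum_{k\ne0}P(E_k)\ge\sigma_0\sum_{k\ne0}|E_k|^{2/3}
  \ge\sigma_0|\vol(f)|^{2/3}.
\]
If equality holds throughout, then only one $E_k$ has positive measure, it is a
ball, and $f_\#\mu=|\D N|$ is supported on its boundary. Then $f$ is a covering
of a round sphere, hence a diffeomorphism onto it.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $f:\Sigma\to\R^3$ be a closed immersed surface, $\sigma_0<\sigma<\iso(f)$
and $\varepsilon>0$. Then there is an immersion $F:\Sigma\to\R^3$ with
$\iso(F)=\sigma$ and $\W(F)<\W(f)+\varepsilon$, which is an embedding if $f$ is.
\end{lemma}

\begin{proof}
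Let $|f|$ be maximal at $y\in\Sigma$, and let $\varphi:\Sigma\to[0,1]$ be smooth
with $\varphi^{-1}\{1\}=\{y\}$. Replace $f$ by $(1+s\varphi)f$ with $s>0$ small.
This changes $\W$ by less than $\varepsilon$, preserves $\iso(f)>\sigma$ and
embeddedness, and makes $y$ the only maximum point of $|f|$. After a rigid
motion we therefore have
\[
  f(\Sigma)\subset\{x_3\le0\},\qquad f^{-1}\{0\}=\{y\}.
\]
The immersions $F_t=I_{e_3}\circ(f/t)$, $t>0$, all have energy $\W(f)$, are
embeddings if $f$ is, and $|\vol(F_t)|^{2/3}/\area(F_t)$ is continuous in $t$.
As $t\to\infty$, the maps $t(F_t+e_3)$ converge in $C^1$ to $\D I_{e_3}(0)f$, a
reflection of $f$, so $\iso(F_t)\to\iso(f)$. By the intermediate value theorem
it remains to show that $\iso(F_t)\to\sigma_0$ as $t\to0$.

On $\{x_3\le0\}$, the map $I_{e_3}$ is bounded by $1$ and multiplies area
elements by $|x-e_3|^{-4}\le(1+|x|^2)^{-2}$. Near $y$, write $f$ as the graph of
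a function $h$ with bounded gradient on a disc $\{|z|<\rho\}$; note that
$h(0)=0$ and $\D h(0)=0$. On the rest of $\Sigma$, $|f|$ has a positive lower
bound, so this part contributes $O(t^2)$ to the area and the volume of $F_t$.
The graphical part of $F_t$ is parametrised by
\[
  z\mapsto I_{e_3}\bigl(z,h(tz)/t\bigr),\qquad |z|<\rho/t .
\]
These maps have area elements at most $C(1+|z|^2)^{-2}$ and converge in
$C^1_{\mathrm{loc}}(\R^2)$ to $z\mapsto I_{e_3}(z,0)$, which parametrises a
round sphere minus a point. By dominated convergence, $\area(F_t)$ and
$|\vol(F_t)|$ tend to the area and the volume of that sphere.
\end{proof}

\section{Energy and isoperimetric ratio of the connected sum}\label{sec:sum}

In this section we construct the connected sum, show that it saves energy
(Lemma~\ref{lem:energy}) and raises the isoperimetric ratio
(Lemma~\ref{lem:iso}), and deduce Theorem~\ref{thm:main}. Points of $\R^3$ are
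written as $(z,x_3)$ with $z=re^{i\theta}$.

Since $f_j$ is not a round sphere, it has a nonumbilic point $y_j$, for $j=1,2$.
Applying a similarity to each surface, we arrange that $f_j(y_j)=0$, that the
principal directions at $y_j$ are $e_1,e_2$, and that the corresponding
principal curvatures with respect to $e_3$ satisfy $\kappa_1-\kappa_2=4$. By
Taylor's formula, near $y_j$ the surface $f_j$ is then a graph over a disc
$\{r<\rho\}$ with height
\begin{equation}\label{eq:graphs}
  h_j(re^{i\theta})=r^2k_j(r,\theta),\qquad k_j(0,\theta)=\cos2\theta+c_j,
\end{equation}
where $k_j$ is smooth on $(-\rho,\rho)\times\mathbb S^1$ and $c_j\in\R$. Define
the inverted surface
\[
  f_1^\circ=I_0\circ f_1-c_1e_3:\ \Sigma_1\setminus\{y_1\}\to\R^3 .
\]

\begin{lemma}[{See \cite[Section~2]{BK}}]\label{lem:end}
There are $R>0$ and a smooth function $U$ on $[0,1/R]\times\mathbb S^1$ with
$U(0,\theta)=\cos2\theta$, such that the part of $f_1^\circ$ in $\{r\le R\}$ is
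compact and the part in $\{r>R\}$ is the graph of $u=U(1/r,\theta)$. Moreover,
$\W(f_1^\circ)=\W(f_1)-4\pi$.
\end{lemma}

\begin{proof}
Writing $k_1=k_1(s,\theta)$, we have
\[
  I_0(se^{i\theta},s^2k_1)=\Bigl(\frac{e^{i\theta}}{\tau},\frac{k_1}{1+s^2k_1^2}\Bigr),
  \qquad \tau=s(1+s^2k_1^2).
\]
Since $\partial_s\tau=1$ at $s=0$, we may use $(\tau,\theta)$ as coordinates
near $\{s=0\}$. The height minus $c_1$ is thus a smooth function
$U(\tau,\theta)$ with $U(0,\theta)=\cos2\theta$. As $f_1$ is injective,
$f_1^\circ$ is bounded outside any neighbourhood of $y_1$, and the first claim
follows for large $R$.

For $L>R$, the part of $f_1^\circ$ in $\{r\le L\}$ has Euler characteristic
$\chi(\Sigma_1)-1$. After scaling by $1/L$, the end converges smoothly to the
plane near the unit circle as $L\to\infty$, so the total geodesic curvature of
the boundary tends to $2\pi$. By Gauss--Bonnet, the integral of $K$ over this
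part tends to $2\pi\chi(\Sigma_1)-4\pi$, which is $4\pi$ less than for $f_1$.
The integral of $\frac14H^2-K$ is the same for $f_1^\circ$ and $f_1$, whence the
second claim.
\end{proof}

For small $\alpha>0$, the end of $\alpha f_1^\circ$ and the part of $f_2/\alpha$
near $y_2$ are the graphs of $\alpha u_\alpha$ and $\alpha v_\alpha$, where
\[
  u_\alpha=U(\alpha/r,\theta)\quad(r>\alpha R),\qquad
  v_\alpha=\alpha^{-2}h_2(\alpha z)\quad(r<\rho/\alpha).
\]
As $\alpha\to0$,
\begin{equation}\label{eq:limits}
  u_\alpha\to p:=\cos2\theta,\qquad v_\alpha\to q:=r^2(\cos2\theta+c_2)
\end{equation}
smoothly on compact subsets of $\R^2\setminus\{0\}$ and of $\R^2$, respectively.
Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,\frac12]$ and
$\eta=0$ on $[\frac34,\infty)$. The following computation is the source of the
strict inequality.

\begin{lemma}\label{lem:linear}
For $0<\delta<\frac12$, let $A=\{\delta\le r\le1/\delta\}\subset\R^2$ and
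$w=\eta(\delta r)p+\eta(\delta/r)q$. If $\delta$ is small enough, then
\[
  \int_A\bigl((\Delta w)^2-(\Delta p)^2-(\Delta q)^2\bigr)\dd z<0 .
\]
\end{lemma}

\begin{proof}
Put $\tilde p=\eta(\delta r)p$ and $\tilde q=\eta(\delta/r)q$. In $A$, the
function $\tilde p$ differs from $p$ only for $\frac1{2\delta}\le r\le\frac1\delta$,
where $|\Delta\tilde p|\le C\delta^2$. Likewise, $\tilde q$ differs from $q$
only for $\delta\le r\le2\delta$, where $|\Delta\tilde q|\le C$. Here $C$ is
independent of $\delta$. The integral in question is therefore at most
\[
  C\delta^2+2\int_A\Delta\tilde p\,\Delta\tilde q\dd z .
\]
For $r\ge1$, $\Delta\tilde q=4c_2$ is constant and $\Delta\tilde p$ is a radial
function times $\cos2\theta$, so this region contributes nothing to the mixed
term. For $r\le1$, the function $\Delta\tilde p=\Delta p=-4r^{-2}\cos2\theta$ is
harmonic. Since $\tilde q$ vanishes near $r=\delta$ and equals $q$ near $r=1$,
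Green's formula gives
\begin{align*}
  \int_A\Delta\tilde p\,\Delta\tilde q\dd z
  &=\int_{\{r=1\}}\bigl(\Delta p\,\partial_rq-q\,\partial_r\Delta p\bigr)\dd\theta\\
  &=-16\int_0^{2\pi}\cos2\theta\,(\cos2\theta+c_2)\dd\theta=-16\pi .
\end{align*}
It suffices to take $C\delta^2<32\pi$.
\end{proof}

We fix such a $\delta$ once and for all; from now on constants may depend on
$\delta$, but not on $\alpha$. For small $\alpha$, set
\[
  w_\alpha=\eta(\delta r)u_\alpha+\eta(\delta/r)v_\alpha\qquad\text{on }A,
\]
and let $f_\alpha$ be the surface made of
\begin{enumerate}
\item[(i)] the part of $\alpha f_1^\circ$ in $\{r\le\delta\}$,
\item[(ii)] the graph of $\alpha w_\alpha$ over $A$,
\item[(iii)] the surface $f_2/\alpha$ with the graph of $\alpha v_\alpha$ over
$\{r<1/\delta\}$ removed.
\end{enumerate}
Since $w_\alpha=u_\alpha$ near $r=\delta$ and $w_\alpha=v_\alpha$ near
$r=1/\delta$, the pieces fit together to a smooth immersion
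$f_\alpha:\Sigma_1\#\Sigma_2\to\R^3$, which we orient like $f_2$ on (iii).

For small $\alpha$, pieces (i) and (ii) form an embedded surface inside the
fixed cylinder $Z=\{r\le1/\delta,\ |x_3|\le1\}$. If $f_2$ is an embedding, then
$|f_2|$ has a positive lower bound outside the graph \eqref{eq:graphs}, so for
small $\alpha$ piece (iii) meets $Z$ only in its boundary curve. In that case
$f_\alpha$ is an embedding.

\begin{lemma}\label{lem:energy}
For all small $\alpha>0$, we have $\W(f_\alpha)<\W(f_1)+\W(f_2)-4\pi$.
\end{lemma}

\begin{proof}
Denote the Willmore energy of the graph of a function $\psi$ over $A$ by
\[
  G(\psi)=\frac14\int_A\Bigl(\Div\frac{\D\psi}{\sqrt{1+|\D\psi|^2}}\Bigr)^2
  \sqrt{1+|\D\psi|^2}\dd z .
\]
If $\psi_\alpha\to\psi$ in $C^2(A)$ as $\alpha\to0$, this formula shows that
$\alpha^{-2}G(\alpha\psi_\alpha)\to\frac14\int_A(\Delta\psi)^2\dd z$. By
Lemma~\ref{lem:end}, piece (i) has energy at most
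$\W(f_1)-4\pi-G(\alpha u_\alpha)$. Pieces (ii) and (iii) have energies
$G(\alpha w_\alpha)$ and $\W(f_2)-G(\alpha v_\alpha)$. Hence
\[
  \W(f_\alpha)-\bigl(\W(f_1)+\W(f_2)-4\pi\bigr)
  \le G(\alpha w_\alpha)-G(\alpha u_\alpha)-G(\alpha v_\alpha).
\]
By \eqref{eq:limits}, the right hand side multiplied by $4\alpha^{-2}$ converges
to the negative integral of Lemma~\ref{lem:linear}.
\end{proof}

\begin{lemma}\label{lem:iso}
For all small $\alpha>0$, we have $\vol(f_\alpha)\ne0$ and
$\iso(f_\alpha)>\iso(f_2)$.
\end{lemma}

\begin{proof}
Consider the area excess of the end of $f_1^\circ$,
\[
  \Lambda(L)=\int_{\{R<r<L\}}\bigl(\sqrt{1+|\D u|^2}-1\bigr)\dd z .
\]
As $r\to\infty$, $\partial_\theta u\to-2\sin2\theta$ uniformly in $\theta$. For
large $r$ and $\frac\pi6\le\theta\le\frac\pi3$ we thus have $|\D u|\ge1/r$, and
the integrand is at least $1/(3r^2)$. Therefore $\Lambda(L)\to\infty$ as
$L\to\infty$.

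Pieces (i) and (ii) contain a graph over $\{\alpha R<r\le1/\delta\}$, whose area
is at least $\pi\delta^{-2}-\pi\alpha^2R^2+\alpha^2\Lambda(\delta/\alpha)$. The
disc removed in (iii) has area at most $\pi\delta^{-2}+C\alpha^2$, because
$\D v_\alpha$ is bounded there. So
\begin{equation}\label{eq:area}
  \area(f_\alpha)\ge\area(f_2/\alpha)+\alpha^2\bigl(\Lambda(\delta/\alpha)-C\bigr).
\end{equation}
Next, a graph contributes to the last integral in \eqref{eq:volume} the integral
of its height, up to sign. The inserted graph and the removed one lie over
$\{r\le1/\delta\}$ and have height $O(\alpha)$. The remaining part of (i) is a
fixed compact surface scaled by $\alpha$, and contributes $O(\alpha^3)$. So
\begin{equation}\label{eq:vol}
  |\vol(f_\alpha)-\vol(f_2/\alpha)|\le C\alpha ,
\end{equation}
and in particular $\vol(f_\alpha)\ne0$ for small $\alpha$. Multiplying
\eqref{eq:area} by $\alpha^2$ and \eqref{eq:vol} by $\alpha^3$, we obtain
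\[
  \iso(f_\alpha)\ge
  \frac{\area(f_2)+\alpha^4\bigl(\Lambda(\delta/\alpha)-C\bigr)}
       {\bigl(|\vol(f_2)|+C\alpha^4\bigr)^{2/3}} .
\]
Since $\Lambda(\delta/\alpha)\to\infty$, this exceeds $\iso(f_2)$ for small
$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\alpha>0$. By Lemmas \ref{lem:energy}, \ref{lem:iso} and
\ref{lem:isop},
\[
  \varepsilon:=\W(f_1)+\W(f_2)-4\pi-\W(f_\alpha)>0,\qquad
  \iso(f_\alpha)>\iso(f_2)>\sigma_0,
\]
and $f_\alpha$ is an embedding if $f_2$ is. Lemma~\ref{lem:lower}, applied to
$f_\alpha$ with this $\varepsilon$ and $\sigma=\iso(f_2)$, provides the required
surface $f$.
\end{proof}

{\footnotesize
\begin{thebibliography}{KMR14}

\bibitem[BK03]{BK}
M.~Bauer and E.~Kuwert.
Existence of minimizing Willmore surfaces of prescribed genus.
\emph{Int. Math. Res. Not.}, (10):553--576, 2003.

\bibitem[KMR14]{KMR}
L.~G.~A. Keller, A.~Mondino, and T.~Rivi\`ere.
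Embedded surfaces of arbitrary genus minimizing the Willmore energy under
isoperimetric constraint.
\emph{Arch. Ration. Mech. Anal.}, 212:645--682, 2014. arXiv:1305.5470.

\bibitem[Kus89]{Kus89}
R.~Kusner.
Comparison surfaces for the Willmore problem.
\emph{Pacific J. Math.}, 138:317--345, 1989.

\bibitem[Kus96]{Kus96}
R.~Kusner.
Estimates for the biharmonic energy on unbounded planar domains, and the
existence of surfaces of every genus that minimize the squared-mean-curvature
integral.
In \emph{Elliptic and parabolic methods in geometry}, pages 67--72.
A~K~Peters, 1996.

\bibitem[KM23]{KM}
R.~Kusner and P.~McGrath.
On the Canham problem: bending energy minimizers for any genus and isoperimetric
ratio.
\emph{Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2104.10045.

\bibitem[LY82]{LY}
P.~Li and S.-T. Yau.
A new conformal invariant and its applications to the Willmore conjecture and
the first eigenvalue of compact surfaces.
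\emph{Invent. Math.}, 69:269--291, 1982.

\bibitem[Mag12]{Mag}
F.~Maggi.
\emph{Sets of finite perimeter and geometric variational problems}.
Cambridge University Press, 2012.

\bibitem[MN14]{MN}
F.~C. Marques and A.~Neves.
Min-max theory and the Willmore conjecture.
\emph{Ann. of Math. (2)}, 179:683--782, 2014.

\bibitem[MS20]{MS}
A.~Mondino and C.~Scharrer.
A strict inequality for the minimisation of the Willmore functional under
isoperimetric constraint.
arXiv:2011.14904, 2020. (All references are to the arXiv version.)

\bibitem[Sch22]{Scha}
C.~Scharrer.
Embedded Delaunay tori and their Willmore energy.
\emph{Nonlinear Anal.}, 223, 2022.

\bibitem[SW24]{SW}
C.~Scharrer and A.~West.
On the minimization of the Willmore energy under a constraint on total mean
curvature and area.
arXiv:2403.14579, 2024.

\bibitem[Sch12]{Schy}
J.~Schygulla.
Willmore minimizers with prescribed isoperimetric ratio.
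\emph{Arch. Ration. Mech. Anal.}, 203:901--941, 2012.

\bibitem[Sim93]{Sim}
L.~Simon.
Existence of surfaces minimizing the Willmore functional.
\emph{Comm. Anal. Geom.}, 1:281--326, 1993.

\bibitem[Tau84]{Tau}
C.~H. Taubes.
Path-connected Yang--Mills moduli spaces.
\emph{J. Differential Geom.}, 19:337--392, 1984.

\bibitem[Wen86]{Wen}
H.~C. Wente.
Counterexample to a conjecture of H.~Hopf.
\emph{Pacific J. Math.}, 121:193--243, 1986.

\end{thebibliography}
}

\end{document}
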